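\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{assumption}[equation]{Assumption}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{theorem}[equation]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\CC{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\OO{\mathcal{O}}
\def\oo{\mathfrak{o}}
\def\mm{\mathfrak{m}}
\def\dd{\textup{d}}
\def\ii{\textup{i}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\INTC{K_2^T(C)_{\textup{int}}}

\begin{document}

\title[Integrality and independence in $K_2$ of curves]
{On the integrality and independence of certain elements in $K_2$ of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
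Liu and de Jeu used configurations of lines to obtain curves of any genus $g$ with $g$ independent integral elements in $K_2$. We give a short proof of their result, including their limit formula for the regulator. Integrality is checked in an arbitrary discrete valuation ring, so no model has to be constructed. The limit formula is read off from explicit circles, and it implies in turn that those circles are part of a basis of the integral homology.
\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

The class number formula links the zeta-function of a number field to a determinant formed from its units. Following work of Borel on the higher $K$-groups of number fields \cite{Borel} and of Bloch on $K_2$ of elliptic curves \cite{Bloch}, Beilinson conjectured that such links exist for all smooth projective varieties over number fields \cite{Beilinson}. We recall what is needed for $K_2$ of a curve, following \cite[Section~3]{DJZ} and \cite[Section~1]{LJ}.

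For a field $F$, the group $K_2(F)$ is generated by symbols $\{f,h\}$ with $f$ and $h$ in $F^*$, subject to bimultiplicativity and $\{f,1-f\}=0$. One has $\{f,-f\}=0$ and $\{f,h\}=-\{h,f\}$. A discrete valuation ring $\oo$ with fraction field $F$ and maximal ideal $\mm$ gives rise to the \emph{tame symbol}
\begin{equation} \label{eqn:tame}
\partial_\oo : K_2(F) \to (\oo/\mm)^*, \qquad
\{f,h\} \mapsto (-1)^{\ord(f)\ord(h)} \frac{f^{\ord(h)}}{h^{\ord(f)}} \bmod \mm \,.
\end{equation}
Let $F$ be the function field of a regular, proper, geometrically irreducible curve $C$ over a field $k$. Then $K_2^T(C)$ is the common kernel of the $\partial_\oo$ for the local rings $\oo$ of the closed points of $C$. If $k$ is a number field with ring of integers $\OO_k$, we can use instead the local rings of all irreducible curves on a regular, proper model $\CC$ of $C$ over $\OO_k$. This gives the subgroup $\INTC$ of \emph{integral} elements. (The choice of $\CC$ does not matter by \cite[Proposition~4.1]{LJ}, but our argument applies to all $\CC$ at once.)

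If $k=\C$ and $X=C(\C)$, then for $\alpha=\sum_j\{f_j,h_j\}$ in $K_2^T(C)$, and a cycle $\gamma$ on $X$ that misses the zeroes and poles of the $f_j$ and $h_j$, one puts
\begin{equation} \label{eqn:pairing}
\langle \gamma,\alpha\rangle = \frac{1}{2\pi}\int_\gamma \sum_j \eta(f_j,h_j),
\qquad
\eta(f,h)=\log|f|\,\dd\arg h-\log|h|\,\dd\arg f \,.
\end{equation}
This defines a bilinear pairing on $H_1(X;\Z)\times K_2^T(C)$, the \emph{regulator pairing} \cite[Section~3]{DJZ}. For $C$ of genus $g$ over $\Q$, the conjecture predicts that $\INTC$ has rank $g$. It also relates $L(C,2)$ to the determinant of the pairing of this group with $H_1(X;\Z)^-$, the subgroup on which complex conjugation acts by $-1$.

Even finding $g$ independent integral elements is difficult. Dokchitser, de Jeu and Zagier \cite{DJZ} constructed integral elements on hyperelliptic curves and computed regulators numerically. Liu and de Jeu \cite{LJ} considered curves on which a product of linear polynomials is equal to a constant $t$. They wrote down $g$ elements, and proved an integrality theorem and a limit formula for the regulator as $t\to0$. Together these give $g$ independent integral elements (Theorem~4.3, Theorem~6.7 and Corollary~6.8 of loc.\ cit.). Limits of regulators have since been used to prove independence for plane quartics \cite{LC} and for elliptic curves over cubic and quartic fields \cite{BJLR}.

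Our aim is to prove those three results of Liu and de Jeu more simply, with no extra hypotheses. There are three changes. Firstly, in \cite{LJ} the tame symbols are computed on $C$, and then again on a model obtained by normalising and blowing up an arithmetic surface (cf.~\cite[Theorem~8.3]{DJZ}). We replace both calculations by one lemma on valuation rings. Secondly, the loops in \cite{LJ} are lifted through a ramified covering, and the integrals over them are found by differentiating with respect to $t$ and $\bar t$. We use coordinates in which the curve is $uv=t$ and keep $|u|$ fixed, so that the term $\log|t|$ is visible in the integrand. Thirdly, to show that the loops are part of a basis of $H_1(X;\Z)$, a second set of loops is constructed in \cite{LJ} on the singular fibre and deformed through its nodes. We deduce this property, as well as the value of the genus, from the limit formula itself. As a result we need neither the family as a fibred surface nor the smoothness of the affine curves.

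The curves, the elements, and the plan of integrating around a suitable set of nodes are all due to Liu and de Jeu. The local model $uv=t$ is the usual one from Picard--Lefschetz theory, and regulators have been computed on explicit vanishing cycles in other families in, e.g., \cite{DK,Elevator}. Lemma~\ref{lemma:surface} is a standard fact about surfaces. No result of \cite{LJ} is used in our proofs.

We set up the curves and the elements in Section~\ref{section:curves}, and prove integrality in Section~\ref{section:integrality}. Section~\ref{section:hyperelliptic} recovers the criterion of \cite{LJ} for the curves to be hyperelliptic; it is needed only to exhibit non-hyperelliptic examples. The limit formula and the independence are Theorem~\ref{thm:limit} and Corollary~\ref{cor:main} in Section~\ref{section:independence}.

\section{The curves and the elements in $K_2$} \label{section:curves}

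Fix $N\ge2$ and positive integers $N_1,\dots,N_N$ with sum $d$. Let $\LL$ be a set of $d$ distinct polynomials
\[
L_{i,j}=a_ix+b_iy+c_{i,j} \qquad (1\le i\le N,\ 1\le j\le N_i)
\]
over a field $k$. We write $[L_{i,j},L_{m,n}]=a_ib_m-a_mb_i$, and require this to be non-zero for $i\ne m$. So the elements of $\LL$ define $d$ distinct affine lines, two of which are parallel precisely when their first indices agree. We use the same name for a polynomial and its line. With $\Pi$ the product of all elements of $\LL$, and $\lambda$ in $k^*$, we consider the equation
\begin{equation} \label{eqn:curve}
\lambda\,\Pi(x,y)=1 \,.
\end{equation}

The polynomial $\lambda\Pi-1$ is irreducible over $\bar k$ (cf.~the proofs of \cite[Lemmas~2.2 and~2.7]{LJ}). Indeed, a factor $G$ has no zero on any of the lines, so is constant on each. Their union is connected, so $G$ has a single value $c$ on it. Then $\Pi$ divides $G-c$, and $G$ is constant or has degree $d$.

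Let $C$ be the normalisation of the projective closure of~\eqref{eqn:curve}, let $F$ be its function field, and put
\begin{equation} \label{eqn:genus}
g=\binom{d-1}{2}-\sum_{i}\binom{N_i}{2}=\sum_{i<m}N_iN_m-d+1 \,.
\end{equation}
The points at infinity of the closure are the $[-b_i,a_i,0]$. Because $N_i<d$, the tangent cone at the $i$th point consists of the $N_i$ distinct lines $L_{i,j}$. Hence, in characteristic zero, the genus formula for plane curves \cite[Section~8.3]{Fulton} shows that $C$ has genus at most $g$, with equality if the affine curve is smooth.

Liu and de Jeu attach an element of $K_2(F)$ to each parallelogram and each triangle with sides in $\LL$. If $L\ne L'$ are parallel, and $M\ne M'$ are parallel in another direction, the element is
\begin{equation} \label{eqn:R}
R(L,L';M,M')=\{L/L',\,M/M'\} \,.
\end{equation}
If $L$, $M$ and $Q$ are pairwise non-parallel, it is
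\begin{equation} \label{eqn:T}
T(L,M,Q)=\{h_1,h_2\}=\{-\ell_2/\ell_1,\,-\ell_3/\ell_1\} \,,
\end{equation}
where $\ell_1=[M,Q]L$, $\ell_2=[Q,L]M$ and $\ell_3=[L,M]Q$. As they observed, $T$ is invariant under cyclic permutations, since
\[
T(M,Q,L)=\{-h_2/h_1,\,1/h_1\}=\{h_2,1/h_1\}=\{h_1,h_2\} \,.
\]
Moreover, $\ell_1+\ell_2+\ell_3$ is a constant $\Delta$, namely the determinant of the $3\times3$ matrix of coefficients of $L$, $M$ and $Q$. Therefore
\begin{equation} \label{eqn:sum}
h_1+h_2=1-\Delta/\ell_1 \,.
\end{equation}

\section{Integrality of the elements} \label{section:integrality}

The following lemma handles closed points of $C$ and components of fibres of a model in the same way.

\begin{lemma} \label{lemma:valuation}
Let $\oo$ be a discrete valuation ring with fraction field $F$. Suppose that $\oo$ contains $\lambda$ and all $a_i$, $b_i$ and $c_{i,j}$, and that $[L,M]$ is in $\oo^*$ for all non-parallel $L$ and $M$ in $\LL$. Then $\partial_\oo$ is trivial on the elements~\eqref{eqn:R} and~\eqref{eqn:T}.
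\end{lemma}

\begin{proof}
By~\eqref{eqn:tame}, it suffices to show that both entries of the symbol are units, or that one of them is in $1+\mm$.

Suppose that all sides of the parallelogram or triangle are in $\oo$. Two of them are non-parallel, so $x$ and $y$ are in $\oo$ by Cramer's rule. Then~\eqref{eqn:curve} writes $1$ as a product of elements of $\oo$. So all elements of $\LL$ are units, and so are both entries.

Otherwise, a side of minimal valuation has its inverse in $\mm$. For a parallelogram, the opposite side differs from this one by a constant in $\oo$, so their quotient is in $1+\mm$. For a triangle, we may assume by cyclic symmetry that this side is $L$. Then $h_1$ and $h_2$ are in $\oo$, and $h_1+h_2\equiv1$ modulo $\mm$ by~\eqref{eqn:sum}. If one of them is not a unit, the other is therefore in $1+\mm$.
\end{proof}

The hypotheses hold if $\oo$ contains $k$. So, over any base field, the elements~\eqref{eqn:R} and~\eqref{eqn:T} are in $K_2^T(C)$. We also obtain \cite[Theorem~4.3]{LJ}.

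\begin{theorem} \label{thm:integral}
Let $k$ be a number field. Suppose that $\lambda\ne0$ and all $a_i$, $b_i$ and $c_{i,j}$ are in $\OO_k$, and that $[L,M]$ is in $\OO_k^*$ for all non-parallel $L$ and $M$ in $\LL$. Then the elements~\eqref{eqn:R} and~\eqref{eqn:T} are in $\INTC$. In particular, this holds for
\begin{equation} \label{eqn:integralcurve}
\lambda\prod_{j=1}^{N_1}(x+c_{1,j})\prod_{j=1}^{N_2}(y+c_{2,j})\prod_{j=1}^{N_3}(y-x+c_{3,j})=1
\end{equation}
with $\lambda\ne0$ and all $c_{i,j}$ in $\OO_k$, where the last product is omitted if $N=2$.
\end{theorem}

\begin{proof}
The local ring of an irreducible curve on a regular model is a discrete valuation ring that contains $\OO_k$, so Lemma~\ref{lemma:valuation} applies to it. For~\eqref{eqn:integralcurve}, all non-zero $[L,M]$ are $\pm1$.
\end{proof}

\section{Which of the curves are hyperelliptic?} \label{section:hyperelliptic}

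Let $k$ have characteristic zero, and call $C$ (hyper)elliptic if it has positive genus and admits a map of degree~2 to $\P^1$ over $\bar k$. For $N\le3$, the next result is proved in \cite[Proposition~5.1]{LJ} by counting products of holomorphic differentials. We use Riemann's inequality instead \cite[Corollary~3.11.4]{Stichtenoth}: if $F=k(z,w)$ with $z$ and $w$ non-constant, then the genus is at most $([F:k(z)]-1)([F:k(w)]-1)$.

\begin{proposition} \label{prop:hyperelliptic}
Suppose that $N_1\ge\dots\ge N_N$, and that $C$ has genus $g\ge1$ with $g$ as in~\eqref{eqn:genus}. Then $C$ is (hyper)elliptic if and only if $d-N_1=2$.
\end{proposition}

\begin{proof}
We may take $k=\bar k$. Using $L_{i,1}$ as a coordinate in the irreducible equation~\eqref{eqn:curve}, we see that $[F:k(L_{i,1})]=d-N_i$. So the condition is sufficient. With $e=d-N_1$ we have
\[
g=(N_1-1)(e-1)+\sum_{2\le i<m}N_iN_m \,,
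\]
which excludes $e=1$. Let $e\ge3$. If $N_1\ge2$ then the two terms are at least $N_1$ and $e-N_2$, respectively, and if $N_1=1$ then $g=\binom e2\ge e$. In both cases $g\ge d-N_2$. Now suppose that $[F:k(z)]=2$. As $L_{1,1}$ and $L_{2,1}$ generate $F$, one of them, say $w$, is not in $k(z)$. Then $F=k(z,w)$, and Riemann's inequality gives the contradiction $g\le d-N_2-1$.
\end{proof}

\section{Linear independence of the elements and of the loops} \label{section:independence}

We now take $k=\C$, fix $\LL$, and let $t=1/\lambda$ vary. We write $X_t$ for the compact Riemann surface $C(\C)$ associated to $\Pi=t$. As in \cite{LJ}, we impose the following condition.

\begin{assumption} \label{assumption}
Every point of $\C^2$ lies on at most two of the lines in $\LL$.
\end{assumption}

For $i<m$, let $P_{i,j;m,n}$ be the point where $L_{i,j}$ meets $L_{m,n}$, and call such a point a \emph{node}. Let $S$ be the set of nodes that remain after removing the $d-N_1$ nodes on $L_{1,1}$ and the $N_1-1$ nodes $P_{1,j;2,1}$ with $j\ge2$. By~\eqref{eqn:genus}, it has $g$ elements. For $s=P_{i,j;m,n}$ in $S$ we put
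\begin{equation} \label{eqn:alpha}
\alpha_s=
\begin{cases}
R(L_{1,1},L_{1,j};L_{2,1},L_{2,n}) & \text{if } i=1,\ m=2,\\
T(L_{1,1},L_{i,j},L_{m,n}) & \text{if } i\ge2,\\
T(L_{1,j},L_{2,1},L_{m,n}) & \text{if } i=1,\ m\ge3.
\end{cases}
\end{equation}
These are exactly the $g$ elements listed in \cite[Proposition~3.2]{LJ}.

Next we define the loops. For $s$ in $S$, let $L$ and $M$ be the two lines through $s$, and put
\[
u=L, \qquad v=\Pi/L \,.
\]
Since $v$ is $M$ times a polynomial that is non-zero at $s$, the functions $u$ and $v$ are local coordinates on $\C^2$ at $s$. Fix $r>0$ so small that, for each $s$, they identify a neighbourhood $U_s$ of $s$ with the bidisc $|u|,|v|<2r$, that $U_s$ meets none of the other lines, and that the $U_s$ are disjoint. Let $0<|t|<r^2$. In $U_s$ our curve is the smooth annulus $uv=t$, which we can view as an open subset of $X_t$. It contains the circle
\begin{equation} \label{eqn:loop}
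\gamma_s : \quad u=re^{\ii\theta}, \quad v=t/u \qquad (0\le\theta\le2\pi) \,.
\end{equation}
The $\gamma_s$ are pairwise disjoint, smooth, simple closed curves on $X_t$.

\begin{remark}
Up to sign, $\gamma_s$ is homologous to the loop used in \cite[Section~6]{LJ}. The latter stays near $s$, depends continuously on $t$, and for $t=0$ is a small circle around $s$ in $L$ or $M$. So for small $t$ one of $u$ and $v$ has winding number $\pm1$ along it, and it generates the first homology group of the annulus.
\end{remark}

\begin{lemma} \label{lemma:local}
Let $f$ and $h$ be products of fixed non-zero constants and integral powers of elements of $\LL$. Suppose that the lines $L$, $M$ through $s$ have exponents $p$, $q$ in $f$, and $p'$, $q'$ in $h$. Then, as $t\to0$,
\[
\frac1{2\pi}\int_{\gamma_s}\eta(f,h)=(qp'-pq')\log|t|+O(1) \,.
\]
\end{lemma}

\begin{proof}
On the bidisc $U_s$ we can write $f=u^pv^qe^\varphi$ with $\varphi$ holomorphic. On $\gamma_s$ this becomes $f=t^qu^{p-q}e^\varphi$. As $\gamma_s$ lies in the compact set $|u|,|v|\le r$, both $\varphi$ and $\dd\varphi/\dd\theta=\ii(u\varphi_u-v\varphi_v)$ are bounded on it, uniformly in $t$. Hence on $\gamma_s$ we have
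\[
\log|f|=q\log|t|+O(1), \qquad
\dd\arg f=\bigl(p-q+\im(\dd\varphi/\dd\theta)\bigr)\,\dd\theta \,,
\]
where the last form is uniformly bounded and has integral $2\pi(p-q)$. The same applies to $h$. So the left-hand side in the lemma is $\bigl(q(p'-q')-q'(p-q)\bigr)\log|t|+O(1)$.
\end{proof}

\begin{lemma} \label{lemma:surface}
Let $\gamma_1,\dots,\gamma_n$ be pairwise disjoint, smooth, simple closed curves on a compact, connected Riemann surface $X$. If they are linearly independent in $H_1(X;\Z)$, then they are part of a $\Z$-basis of it, and $X$ has genus at least $n$.
\end{lemma}

\begin{proof}
Cut $X$ along the curves. The boundary of any connected piece gives a relation $\sum_j\varepsilon_j\gamma_j=0$, where $\varepsilon_j=\pm1$ if exactly one side of $\gamma_j$ belongs to the piece, and $\varepsilon_j=0$ otherwise. By independence all $\varepsilon_j$ are zero, so the two sides of each $\gamma_j$ belong to the same piece. Joining them inside it gives a loop that crosses $\gamma_j$ once and misses the other curves. Intersecting with these loops, suitably oriented, splits the inclusion of $\bigoplus_j\Z\gamma_j$ into $H_1(X;\Z)$. Finally, the $\gamma_j$ span an isotropic subgroup for the intersection form, so $n$ is at most the genus.
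\end{proof}

We can now state the limit formula, which contains \cite[Theorem~6.7 and Lemma~6.3]{LJ}.

\begin{theorem} \label{thm:limit}
Under Assumption~\ref{assumption}, we have
\begin{equation} \label{eqn:limit}
\lim_{t\to0}\frac{\det\bigl(\langle\gamma_s,\alpha_{s'}\rangle\bigr)_{s,s'\in S}}{\log^g|t|}=\pm1 \,.
\end{equation}
Moreover, for all sufficiently small $t\ne0$:
\begin{enumerate}
\item[(1)] $X_t$ has genus $g$, and the $\gamma_s$ are part of a basis of $H_1(X_t;\Z)$;
\item[(2)] if $t$ and the coefficients of the $L_{i,j}$ are real, then the $\gamma_s$ form a basis of $H_1(X_t;\Z)^-$.
\end{enumerate}
\end{theorem}

We first deduce the main result of Liu and de Jeu from it.

\begin{corollary} \label{cor:main}
Let $k$ be a subfield of $\C$, and fix $\LL$ over $k$ satisfying Assumption~\ref{assumption}. For $\lambda$ in $k$ with $|\lambda|\gg0$, the curve $C$ has genus $g$, and the $g$ elements $\alpha_s$ are linearly independent in $K_2^T(C)$. Under the hypotheses of Theorem~\ref{thm:integral} they lie in $\INTC$.

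In particular, over every number field and for every $g\ge1$, there are curves of genus $g$ with $g$ independent integral elements. For composite $g$ they can be taken to be non-hyperelliptic.
\end{corollary}

\begin{proof}
Extending the base field to $\C$ preserves the genus and any relation among the $\alpha_s$, and a non-trivial relation would make the determinant in~\eqref{eqn:limit} vanish. This and Theorem~\ref{thm:integral} give the first part. For the second, embed the number field into $\C$, write $g=pq$ with $p\ge q\ge1$, and take
\[
\lambda\prod_{j=0}^{p}(x+j)\prod_{j=0}^{q}(y+j)=1
\]
with $\lambda$ a large integer. By Proposition~\ref{prop:hyperelliptic}, this curve is not hyperelliptic if $q\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For a symbol as in~\eqref{eqn:R} or~\eqref{eqn:T}, attach to each line the pair of its exponents in the two entries. For a parallelogram, one pair of opposite sides gives $(\pm1,0)$ and the other gives $(0,\pm1)$. For a triangle, the sides give $(-1,-1)$, $(1,0)$ and $(0,1)$. All other lines give $(0,0)$. Two non-parallel sides always give determinant $\pm1$, so Lemma~\ref{lemma:local} shows that
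\[
\langle\gamma_s,\alpha_{s'}\rangle=E_{s,s'}\log|t|+O(1) \,,
\]
where $E_{s,s'}=\pm1$ if $s$ is a vertex of the polygon that defines $\alpha_{s'}$, and $E_{s,s'}=0$ otherwise. In the first two cases of~\eqref{eqn:alpha}, the only vertex of this polygon in $S$ is $s'$. In the third case, the vertices in $S$ are $s'$ and $P_{2,1;m,n}$, and the latter belongs to the second case. If we order $S$ according to the three cases, the matrix $(E_{s,s'})$ is therefore triangular with diagonal entries $\pm1$. This proves~\eqref{eqn:limit}.

For small $t\ne0$ the determinant is thus non-zero, so the $\gamma_s$ are linearly independent in $H_1(X_t;\Z)$. We saw in Section~\ref{section:curves} that $X_t$ has genus at most $g$, so (1) follows from Lemma~\ref{lemma:surface}.

In~(2), the point $s$ and the polynomials $u$ and $v$ are real, so the chart on $U_s$ commutes with complex conjugation. Conjugation then replaces $\theta$ with $-\theta$ in~\eqref{eqn:loop}, and $\gamma_s$ is in $H_1(X_t;\Z)^-$. As conjugation changes the sign of the intersection form, this subgroup is isotropic, hence of rank at most $g$. By~(1), the $\gamma_s$ span a direct summand of $H_1(X_t;\Z)$ of rank $g$, which must therefore be all of $H_1(X_t;\Z)^-$.
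\end{proof}

\begin{remark}
Assumption~\ref{assumption} cannot be omitted. If $L$, $M$ and $Q$ pass through one point then $\Delta=0$ in~\eqref{eqn:sum}, so $T(L,M,Q)=\{h_1,1-h_1\}=0$. For example, on the curve $\lambda xy(y-x)=1$, which has genus~$1$, the construction gives only the zero element.
\end{remark}

\end{document}
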